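\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{First Order Convergence of the Euler Scheme for Backward Stochastic Differential Equations with Lipschitz Data}
\author{Claude}
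\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The backward Euler scheme for BSDEs with Lipschitz data is known to converge with order $1/2$. We prove that at the grid points it converges with order one, up to a logarithmic factor. The generator is only Lipschitz, the terminal condition is a Lipschitz functional of the path of a possibly degenerate diffusion whose diffusion coefficient has a Lipschitz derivative, and the BSDE may be a system. For $\theta$-H\"older functionals the order is $\theta$, and this is optimal. The estimates hold almost surely for $Y$ and in weighted BMO for the local averages of $Z$. They imply that for quadratic BSDEs with bounded Lipschitz data the scheme needs no truncation and has the same order. The proof decouples Brownian bridges to show that $Z$ is locally an affine function of the Brownian motion.
\end{abstract}

\tableofcontents

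\section{Introduction}

This article is about the time discretization of the system
\begin{equation}\label{eq:FBSDE}
\begin{aligned}
X_t&=x_0+\int_0^t b(r,X_r)\,dr+\int_0^t\sigma(r,X_r)\,dW_r,\\
Y_t&=g(X)+\int_t^T f(r,X_r,Y_r,Z_r)\,dr-\int_t^T Z_r\,dW_r,\qquad t\in[0,T],
\end{aligned}
\end{equation}
driven by a $d$-dimensional Brownian motion $W$. The process $Y$ may be vector valued, $g$ may depend on the whole path of $X$, and $\sigma$ may degenerate. Let $h=T/n$, $t_i=ih$ and $\Delta W_i=W_{t_{i+1}}-W_{t_i}$, and write $\E_t$ for the conditional expectation given $W$ up to time $t$. The backward Euler scheme starts from $Y^n_n=g(X)$ and computes
\begin{equation}\label{eq:scheme}
Z^n_i=\frac1h\,\E_{t_i}\big[Y^n_{i+1}\Delta W_i^\top\big],\qquad
Y^n_i=\E_{t_i}Y^n_{i+1}+h\,f\big(t_i,X_{t_i},\E_{t_i}Y^n_{i+1},Z^n_i\big).
\end{equation}

The convergence theory of such schemes goes back to Zhang \cite{Zh} and to Bouchard and Touzi \cite{BT}, who obtained the order $1/2$ in $L_2$ for Lipschitz data. It was extended to general terminal values in \cite{HNS}, and irregular terminal conditions were studied in \cite{GM,GGG}. Quadratic generators were treated in \cite{IdR,Ric,CR}, where the last paper reaches every order below $1/2$ with a truncated scheme.

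The order $1/2$ cannot be improved for the approximation of the path of $Z$ by step processes. For the values $Y_{t_i}$, and in particular for $Y_0$, better rates are known when the system is Markovian and the generator is smooth. Gobet and Labart \cite{GL} proved the order one for the backward part of the error under such assumptions, and schemes of higher order are analyzed in \cite{CC,CM}. However, the generators that arise in control, games and constrained hedging are maxima and minima, and typically they are not differentiable. For general Lipschitz generators, or for path-dependent Lipschitz terminal conditions, we know of no earlier result beyond the order $1/2$.

We show that first order convergence requires no smoothness of $f$ or $g$, no Markov property and no ellipticity. For Lipschitz $f$ and $g$ one has, almost surely,
\begin{equation}\label{eq:intro}
|Y_{t_i}-Y^n_i|\le C\,\frac{(2+\log n)^{9/2}}{n}\,\Big(1+\sup_{r\le t_i}|X_r|\Big)^2,\qquad i=0,\dots,n.
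\end{equation}
Thus the accuracy $\eps$ requires about $\eps^{-1}$ nested conditional expectations rather than $\eps^{-2}$. Compared with \cite{Zh} we assume in addition that the coefficients are Lipschitz in time and that $\sigma$ has a Lipschitz derivative in space. The main results are
\begin{itemize}\setlength\itemsep{-0.1em}
\item[--] {\sc Theorem \ref{thm:main}}, which contains \eqref{eq:intro}, a weighted BMO-estimate of the same order for the local averages of $Z$, and the optimal order $\theta$ for $\theta$-H\"older functionals $g$,
\item[--] {\sc Theorem \ref{thm:reg}}, a path regularity theorem for $Z$ that is one order finer than that of \cite{Zh},
\item[--] {\sc Corollary \ref{cor:quadratic}}, which gives the rate \eqref{eq:intro} for the \emph{untruncated} scheme and quadratic generators,
\item[--] {\sc Corollary \ref{cor:forward}}, which keeps the rate when $X$ is discretized as well. For additive noise this covers the classical scheme with the Euler method in both equations.
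\end{itemize}

The consistency error of \eqref{eq:scheme} is essentially the error of a Riemann sum for $\int_0^Tf(\Theta_r)\,dr$, where $\Theta_r=(r,X_r,Y_r,Z_r)$. Each step contributes $h^{3/2}$, so that summing absolute values gives $h^{1/2}$. For smooth $f$, It\^o's formula exhibits cancellations. For Lipschitz $f$ they must come from the noise, although $Z$ is neither Markovian nor non-degenerate. We find them in three steps:
\begin{itemize}\setlength\itemsep{-0.1em}
\item[--] {\sc Step} 1: We resample the Brownian bridge on an interval of length $\ell$ and keep its endpoints. After a correction that is linear in $X$, this changes $Y$ only by $\ell^{3/2}$ on average (Proposition \ref{prop:bridge}).
\item[--] {\sc Step} 2: We compare different scales and deduce that on such an interval $\Theta$ is an affine function of $W$, up to an error of about $\ell$ on average (Proposition \ref{prop:affine}).
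\item[--] {\sc Step} 3: We telescope $f(\Theta)$ along these affine approximations and move the time increment onto the heat kernel, so that $f$ is never differentiated (Proposition \ref{prop:quadrature}).
\end{itemize}

\medskip\noindent
\underline{Relation to \cite{GY}:}
Geiss and Ylinen bound the conditional oscillation of $(Y,Z)$ on subintervals by weights obtained from the data, using the weighted BMO spaces of \cite{Ge} and the decoupling method of \cite{GYmem}. In \cite[Section 6.4]{GY} they ask whether this approach applies to the approximation schemes of \cite{BT,Zh}. Theorem \ref{thm:main} and Corollary \ref{cor:tail} answer this question. Their decoupling replaces all increments of $W$ on an interval, whereas ours preserves the total increment, which gains a full power of the length of the interval. The conditional form of the estimates is essential for Corollary \ref{cor:quadratic}, where an $L_2$-bound would not suffice.

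\medskip\noindent
\underline{Relation to quadrature estimates for SDEs:}
Riemann sums of irregular functions of Brownian motion, fractional Brownian motion and elliptic diffusions converge faster than the pathwise bound suggests, see \cite{Alt,BDG,DGL}. The dyadic martingale decomposition at the end of Step 3 is the one behind L\^e's stochastic sewing lemma \cite{Le}. Approximating a process by a conditionally Gaussian one in order to use the heat kernel is an idea from \cite{FP}, and the outcome of Step 2 is an averaged form of Gubinelli's notion of a controlled path \cite{Gub}. The representation of $Z$ that we start from is close to those in \cite{MZ,Zh}. The new points are that a BSDE with merely Lipschitz data has this controlled structure, and that the structure replaces non-degeneracy in the quadrature estimate.

\medskip
Section \ref{sec:prelim} collects the notation and the quoted results. Section \ref{sec:results} states the theorems and gives examples on their sharpness. Steps 1 and 2 are carried out in Section \ref{sec:decoupling}, and the proofs are completed in Section \ref{sec:proof}. Applications follow in Section \ref{sec:appl}, and two general lemmas are proved in the appendix.

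\section{Preliminaries}\label{sec:prelim}

We fix $T>0$ and use the augmented filtration $(\cF_t)_{t\in[0,T]}$ of $W$. The processes $X$, $Y$ and $Z$ take values in $\R^{d_X}$, $\R^{d_Y}$ and $\R^{d_Y\times d}$. All norms $|\cdot|$ are Euclidean, and inequalities between random variables hold almost surely.

\begin{notation}\hfill
\begin{enumerate}[(1)]
\item For $q\ge1$ we let $\|\eta\|_{q|u}:=(\E_u|\eta|^q)^{1/q}$.
\item For a process $U$ we let $\osc_u^v(U):=\sup_{r\in[u,v]}|U_r-U_u|$.
\item For $n\ge1$ we let $\pi_n:=\{t_0,\dots,t_n\}$ and
\[
\lambda:=2+\log n,\qquad p:=\frac{\lambda}{\lambda-1}\in(1,2],\qquad \eps_n:=\frac{\lambda^{9/2}}{n}.
\]
\item The local averages of $Z$ are $\bar Z_i:=h^{-1}\E_{t_i}\int_{t_i}^{t_{i+1}}Z_r\,dr$.
\item The letter $C$ denotes constants that depend at most on $(T,d,d_X,d_Y)$ and on $(K,\theta)$ from Assumption \ref{ass:main}, unless stated otherwise. Constants $C_q$ may also depend on $q$. No constant depends on $n$, and hence none depends on $p$.
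\end{enumerate}
\end{notation}

The conditional forms of the next two results follow from the usual ones by restriction to sets in $\cF_s$. We use the conditional Burkholder--Davis--Gundy inequalities in the same way.

\begin{proposition}[{\cite{BuDaGu}}]\label{prop:dual}
If $\eta_j\ge0$, $s\le u_1\le u_2\le\cdots$ and $q\ge1$, then
$\|\sum_j\E_{u_j}\eta_j\|_{q|s}\le q\,\|\sum_j\eta_j\|_{q|s}$.
\end{proposition}

\begin{proposition}[{\cite[Proposition 2.1]{EPQ}}]\label{prop:apriori}
Let $(Y,Z)$ and $(Y',Z')$ solve BSDEs with square integrable data $(\xi,F)$ and $(\xi',F')$, where the generator $F$ is $K$-Lipschitz in $(y,z)$. Then
\[
|Y_s-Y'_s|^2+\E_s\int_s^T|Z_r-Z'_r|^2dr\le C\,\E_s\Big[|\xi-\xi'|^2+\int_s^T|(F-F')(r,Y'_r,Z'_r)|^2dr\Big].
\]
\end{proposition}

The following John--Nirenberg theorem is a consequence of \cite[Theorem 1]{Ge} and Chebyshev's inequality, see also \cite[Theorem 9.1]{GY}. We write $\P_B:=\P(\,\cdot\,|B)$.

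\begin{proposition}\label{prop:JN}
Let $A$ and $\Psi>0$ be real, continuous and adapted, with $A_0=0$ and $\E_\tau|A_T-A_\tau|^2\le\Psi_\tau^2$ for all stopping times $\tau$. Then there is an absolute constant $c>0$ such that
\[
\P_B\Big(\sup_{t\ge\tau}|A_t-A_\tau|>c\alpha\beta\Big)\le e^{1-\alpha}+c\,\P_B\Big(\sup_{t\ge\tau}\Psi_t>\beta\Big)
\]
for all $\alpha,\beta>0$, all stopping times $\tau$, and all $B\in\cF_\tau$ of positive measure.
\end{proposition}

\section{Weighted BMO-estimates for the Euler scheme}\label{sec:results}

\subsection{The error estimates}

\begin{assumption}\label{ass:main}
There are $K\ge1$, $\theta\in(0,1]$ and $\kappa\in\{0,1\}$ such that the following holds.
\begin{enumerate}[(A1)]
\item The functions $b$ and $\sigma$ are $K$-Lipschitz in $(t,x)$, and $\sigma(t,\cdot)$ has a $K$-Lipschitz derivative for every $t$.
\item The generator $f$ is $K$-Lipschitz in $(t,x,y,z)$.
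\item One has $|g(x)-g(x')|\le K\|x-x'\|_\infty^\theta$ for all $x,x'\in C([0,T];\R^{d_X})$.
\item One has $|b(t,x)|+|\sigma(t,x)|+|f(t,x,0,0)|\le K(1+|x|)^\kappa$ and $|g(x)|\le K(1+\|x\|_\infty)^\kappa$.
\end{enumerate}
\end{assumption}

For $\kappa=1$, condition (A4) follows from the others after enlarging $K$. The case $\kappa=0$ is that of bounded data. Our weight process is
\[
\Phi_t:=\Big(1+\sup_{r\le t}|X_r|\Big)^\kappa .
\]

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:main} the following holds for all $n\ge1$ and $0\le i\le n$.
\begin{enumerate}
\item[$\mathbf{(i)}$] One has
\[
|Y_{t_i}-Y^n_i|+\Big(\E_{t_i}\sum_{j=i}^{n-1}h\,|\bar Z_j-Z^n_j|^2\Big)^{1/2}\le C\,\eps_n^\theta\,\Phi_{t_i}^2 .
\]
\item[$\mathbf{(ii)}$] If each component of $f$ is a difference of two convex $K$-Lipschitz functions, then $\mathbf{(i)}$ holds with $1/n$ in place of $\eps_n$.
\item[$\mathbf{(iii)}$] One has
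\[
\Big(\E_{t_i}\sum_{j=i}^{n-1}\int_{t_j}^{t_{j+1}}|Z_r-Z^n_j|^2dr\Big)^{1/2}\le C\,n^{-\theta/2}\,\Phi_{t_i}^2 .
\]
\end{enumerate}
\end{theorem}

Assertion $\mathbf{(iii)}$ is the weighted BMO version of the classical estimate. By $\mathbf{(i)}$, its rate comes entirely from the oscillation of $Z$ within the steps, while the scheme finds the averages of $Z$ with twice that order. The next theorem describes this oscillation.

\begin{theorem}\label{thm:reg}
Under Assumption \ref{ass:main} with $\theta=1$ there are, for each $n\ge1$, $\cF_{t_i}$-measurable affine maps $L_i:\R^d\to\R^{d_Y\times d}$ such that
\[
\E\sum_{i=0}^{n-1}\int_{t_i}^{t_{i+1}}|Z_r-L_i(W_r)|\,dr\le C\,\frac{(2+\log n)^{5/2}}{n}\,\Phi_0^2 .
\]
\end{theorem}

Both theorems are proved in Section \ref{sec:completion}.

\subsection{Sharpness}

The first example shows that the order $\theta$ is optimal on the class of data in Assumption \ref{ass:main}. Its generator is convex, so that the bound in Theorem \ref{thm:main}$\mathbf{(ii)}$ is attained up to a constant.

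\begin{example}\label{ex:order}
Let $T=d=d_X=d_Y=1$, $X=W$ and $f=|z|$. With $a=n^{-\theta}$ and $\psi(x)=\cos x-e^{-1/2}$ put
\[
g(x):=a\,\sin\Big(\sqrt h\sum_{i=0}^{n-1}\psi\big((x_{t_{i+1}}-x_{t_i})/\sqrt h\big)\Big).
\]
Then Assumption \ref{ass:main} holds with $K=2$ and $\kappa=0$, and $Y_0-Y^n_0\ge c\,n^{-\theta}$ for an absolute constant $c>0$ and all large $n$.
\end{example}

\begin{proof}
We have $|g(x)-g(x')|\le2a\min\{1,n\|x-x'\|_\infty\}\le2\|x-x'\|_\infty^\theta$. The terminal value $\xi=g(W)$ is even in each increment $\Delta W_i$. By backward induction, $Z^n_i=0$ and $Y^n_i=\E_{t_i}\xi$. Hence $Y_0-Y^n_0=\E\int_0^1|Z_r|dr$.

The Malliavin derivative of $\xi$ is bounded by $a$. For a mollification of $f$, the variable $Z_t$ is a conditional expectation of $D_t\xi$ under an equivalent measure \cite[Propositions 2.2 and 5.3]{EPQ}. Passing to the limit gives $|Z|\le a$. Since $\xi-Y_0=\int_0^1Z_rdW_r-\int_0^1|Z_r|dr$, we obtain
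\[
\operatorname{Var}\xi\le4\,\E\int_0^1|Z_r|^2dr\le4a\,(Y_0-Y^n_0).
\]
By the central limit theorem, $a^{-2}\operatorname{Var}\xi$ has a positive limit.
\end{proof}

The second example shows that Theorem \ref{thm:main} fails if only the Lipschitz constant of $\sigma$ is controlled.

\begin{example}\label{ex:sigma}
Let $T=d_Y=1$, $d=d_X=2$ and $\varsigma(x)=\sqrt h\sin(x/\sqrt h)$. Put $X^1=W^1$, $X^2=\int_0^\cdot\varsigma(X^1_r)dW^2_r$, $g(X)=X^2_1$ and $f=|z_2|$. Then $\sqrt n\,(Y_0-Y^n_0)$ has a positive limit.
\end{example}

\begin{proof}
Here $Y_t=X^2_t+\E_t\int_t^1|\varsigma(W^1_r)|dr$. By induction, $Y^n_i-X^2_{t_i}$ is a function of $W^1_{t_i}$, and the second component of $Z^n_i$ is
\[
\frac1h\int_{t_i}^{t_{i+1}}\E_{t_i}\varsigma(W^1_r)\,dr=c_0\,\varsigma(W^1_{t_i}),\qquad c_0=2(1-e^{-1/2})<1 .
\]
As $\E|\sin(tW^1_1)|\to2/\pi$ for $t\to\infty$, we get $\sqrt n\,Y_0\to2/\pi$ and $\sqrt n\,Y^n_0\to2c_0/\pi$.
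\end{proof}

\section{Decoupling of Brownian bridges}\label{sec:decoupling}

\subsection{Setting}

In this section and in Section \ref{sec:riemann} we suppose that Assumption \ref{ass:main} holds with $\theta=1$, together with the following condition.
\begin{itemize}
\item[(S)] One has $g(x)=G(x_{r_0},\dots,x_{r_N})$ with $0=r_0<\dots<r_N=T$ and $\sum_j|\partial_jG|\le K$. The functions $b,\sigma,f,G$ are smooth in the space variables, with bounded derivatives of every positive order.
\end{itemize}
Our constants do not depend on $N$ or on the additional bounds in (S), so that (S) can be removed later. We abbreviate $b_t=b(t,X_t)$, $\sigma_t=\sigma(t,X_t)$, $G_j=\partial_jG(X_{r_0},\dots,X_{r_N})$ and $\Theta_t=(t,X_t,Y_t,Z_t)$. The usual moment estimates for SDEs and Proposition \ref{prop:apriori} give
\begin{equation}\label{eq:basic}
\|\Phi_T\|_{q|u}\le C_q\Phi_u,\qquad \|\osc_u^v(X)\|_{q|u}\le C_q\sqrt{v-u}\,\Phi_u,\qquad |Y_u|\le C\Phi_u .
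\end{equation}
With $\Sigma(t,x)[w]:=\nabla\sigma(t,x)[\sigma(t,x)w]$, condition (A1) and Taylor's formula yield, for $u\le r$,
\begin{equation}\label{eq:taylor}
\|X_r-X_u-\sigma_u(W_r-W_u)\|_{2|u}+\|\sigma_r-\sigma_u-\Sigma(u,X_u)[W_r-W_u]\|_{2|u}\le C(r-u)\Phi_u^2 .
\end{equation}

Let $\sigma^l$ and $z^l$ denote the $l$-th columns. Let $J$ and $\Gamma$ be the matrix processes that start from the identity and solve
\[
dJ_t=\Big(\nabla b\,dt+\sum_l\nabla\sigma^l\,dW^l_t\Big)J_t,\qquad
d\Gamma_t=\Gamma_t\Big(f_y\,dt+\sum_lf_{z^l}\,dW^l_t\Big),
\]
with the derivatives evaluated along $\Theta$. Put $J_{t,r}=J_rJ_t^{-1}$ and $\Gamma_{t,r}=\Gamma_t^{-1}\Gamma_r$. Since $J$, $\Gamma$ and their inverses solve linear equations with bounded coefficients,
\begin{equation}\label{eq:flows}
\Big\|\sup_{u\le t\le r\le T}\big(|J_{t,r}|+|\Gamma_{t,r}|\big)\Big\|_{q|u}\le C_q .
\end{equation}
We define $\gamma_j:=\E_{r_j}[\Gamma_{r_j,T}G_j]$ and take the c\`adl\`ag version of
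\[
P_t:=\E_t\Big[\sum_{r_j>t}\Gamma_{t,T}\,G_j\,J_{t,r_j}+\int_t^T\Gamma_{t,r}\,f_x(\Theta_r)\,J_{t,r}\,dr\Big].
\]

\begin{lemma}\label{lem:adjoint}\hfill
\begin{enumerate}[{\rm(i)}]
\item One has $|P|\le C$, and $(P_t\sigma_t)_{t\in[0,T]}$ is a version of $Z$.
\item For each $v$, the variables $X_v$ and $Y_v$ belong to $\mathbb D^{1,2}$. For almost all $t\le v$ one has $D_tX_v=J_{t,v}\sigma_t$ and
\[
D_tY_v=P_v\,D_tX_v+\E_v\sum_{t<r_j\le v}\Gamma_{v,T}\,G_j\,J_{t,r_j}\sigma_t .
\]
\item One has $P=P_0+M-V$, where $M=\sum_l\int_0^\cdot Q^l_r\,dW^l_r$ and $V_t=\sum_{0<r_j\le t}\gamma_j+\int_0^ta_r\,dr$ with $|a|\le C(1+|Q|)$. Moreover,
\[
\Big\|\sum_{r_j>u}|\gamma_j|+\int_u^T|Q_r|^2dr\Big\|_{q|u}\le C_q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $P$ follows from \eqref{eq:flows} and $\sum_j|G_j|\le K$. The formula for $D_tX_v$ is standard \cite[Sections 2.2 and 2.3]{Nu}. By \cite[Proposition 5.3]{EPQ}, the process $(D_tY_v)_{v\ge t}$ solves the linearized BSDE, and $D_tY_t$ is a version of $Z_t$. Multiplying the linearized equation by $\Gamma$ gives
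\[
D_tY_v=\E_v\Big[\Gamma_{v,T}\sum_{r_j>t}G_j\,D_tX_{r_j}+\int_v^T\Gamma_{v,r}\,f_x(\Theta_r)\,D_tX_r\,dr\Big].
\]
As $D_tX_r=J_{v,r}D_tX_v$ for $r\ge v$, assertions (i) and (ii) follow.

By the definition of $P$, the process
\[
\Gamma_tP_tJ_t+\sum_{0<r_j\le t}\Gamma_{r_j}\gamma_jJ_{r_j}+\int_0^t\Gamma_rf_x(\Theta_r)J_r\,dr
\]
is a martingale. Martingale representation and It\^o's formula give the decomposition in (iii), with
\[
a=f_x+f_yP+P\nabla b+\sum_l\big(f_{z^l}Q^l+Q^l\nabla\sigma^l+f_{z^l}P\nabla\sigma^l\big).
\]
The bound on $\sum|\gamma_j|$ follows from Proposition \ref{prop:dual} and \eqref{eq:flows}. For an interval $I\subseteq[u,T]$ let $x_I:=\|(\int_I|Q_r|^2dr)^{1/2}\|_{2q|u}$. The decomposition, the bound on $P$ and the Burkholder--Davis--Gundy inequalities give $x_I\le C_q(1+|I|^{1/2}x_I)$. We may assume $x_I<\infty$ by stopping. Hence $x_I\le C_q$ for short intervals, and we add up boundedly many of them.
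\end{proof}

From now on $Z_t=P_t\sigma_t$ for all $t$. In particular $|Z_t|+|f(\Theta_t)|\le C\Phi_t$.

\subsection{Local weights}

We fix $n\ge1$ and $s\in\pi_n$. For $s\le u<v\le T$ we define
\begin{align*}
\Xi&:=\Phi_T^2\Big(1+\sup_{s\le t\le r\le T}\big(|J_{t,r}|+|\Gamma_{t,r}|\big)\Big)^2,\\
\nu(u,v)&:=\Xi\,\Big(\sum_{u<r_j\le v}\big(|G_j|+|\gamma_j|\big)+\int_u^v\big(1+|Q_r|^2\big)dr\Big),\\
m(u,v)&:=\|\nu(u,v)\|_{p|u}.
\end{align*}
The random interval function $\nu$ is additive, and by the estimates above
\begin{equation}\label{eq:total}
\|\nu(s,T)\|_{2|s}\le C\Phi_s^2 .
\end{equation}
It may be very concentrated, for example at the time where $X$ attains its maximum. This is why we need an exponent $p$ close to one. The next lemma says that $m(u,v)$ is of size $v-u$ on average.

\begin{lemma}\label{lem:packing}
If $(u_k,v_k]$ are disjoint intervals with endpoints in $\pi_n\cap[s,T]$, then
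\begin{equation}\label{eq:pack1}
\Big\|\sum_km(u_k,v_k)\Big\|_{2|s}\le C\Phi_s^2 .
\end{equation}
Consequently, if $\ell$ is a positive multiple of $h$, then
\begin{equation}\label{eq:pack2}
\Big\|\frac h\ell\sum_{u\in\pi_n\cap[s,T-\ell]}m(u,u+\ell)\Big\|_{2|s}\le C\Phi_s^2 .
\end{equation}
\end{lemma}

\begin{proof}
With $\vartheta=2/\lambda$, H\"older's inequality and $n^\vartheta\le e^2$ give, for $\nu=\nu(u,v)$,
\[
m(u,v)\le\|\nu\|_{1|u}^{1-\vartheta}\|\nu\|_{2|u}^{\vartheta}\le e^2\big(\E_u\nu+n^{-1}\|\nu\|_{2|u}\big).
\]
We sum over the at most $n$ intervals, apply Proposition \ref{prop:dual} to the first terms and the triangle inequality to the second terms, and use \eqref{eq:total}. The sum in \eqref{eq:pack2} splits into $\ell/h$ sums over disjoint intervals.
\end{proof}

For fixed $u$ we put
\[
\zeta^u_r:=(P_r-P_u)\sigma_r=Z_r-P_u\sigma_r,\qquad r\ge u .
\]

\begin{lemma}\label{lem:local}
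Let $s\le u\le r\le v\le T$, $\ell=v-u>0$ and $m=m(u,v)$. Then
\begin{enumerate}[{\rm(i)}]
\item $\ell\,\Phi_u^2+\Phi_u^2\,\|\osc_u^v(P)\|_{2p|u}^2+\|\osc_u^v(\Theta)\|_{2p|u}^2\le Cm$,
\item $\E_u|\zeta^u_r-(M_r-M_u)\sigma_u|\le Cm$,
\item $\E_u|\Theta_r-\Theta_u-\Lambda_u(W_r-W_u)-(0,0,0,\zeta^u_r)|\le Cm$, where
\[
\Lambda_uw:=\big(0,\ \sigma_uw,\ Z_uw,\ P_u\Sigma(u,X_u)[w]\big).
\]
\end{enumerate}
In particular, there is a martingale $(\mathcal M_r)_{r\in[u,v]}$ with $\mathcal M_u=0$ and
\begin{equation}\label{eq:quasi}
\E_u|\Theta_r-\Theta_u-\mathcal M_r|\le Cm .
\end{equation}
\end{lemma}

\begin{proof}
(i) Since $\Xi\ge\Phi_u^2$, we have $\ell\Phi_u^2\le m$. The variation of $V$ on $(u,v]$ is at most $C\nu(u,v)/\Xi$. As $P$ is bounded, $\osc_u^v(P)^2\le4\osc_u^v(M)^2+C\osc_u^v(V)$. The Burkholder--Davis--Gundy constants are bounded for the exponents $2p\in(2,4]$, so the estimate for $P$ follows. For $X$ and $Y$ we have $\|\osc_u^v(X)+\osc_u^v(Y)\|_{4|u}\le C\sqrt\ell\,\Phi_u$. Finally,
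\[
\osc_u^v(Z)\le C\big(\Phi_u\osc_u^v(P)+\osc_u^v(X)+\ell\big).
\]

(ii) The difference equals $-(V_r-V_u)\sigma_u+(P_r-P_u)(\sigma_r-\sigma_u)$. The first term is bounded by $C\nu(u,v)$, and the second one by $C(\osc_u^v(P)^2+\osc_u^v(\Theta)^2)$.

(iii) For $X$, and for $Z_r-Z_u-\zeta^u_r=P_u(\sigma_r-\sigma_u)$, we use \eqref{eq:taylor}. For $Y$ the BSDE gives
\[
\E_u|Y_r-Y_u-Z_u(W_r-W_u)|\le C\ell\Phi_u+\sqrt\ell\,\|\osc_u^v(Z)\|_{2|u}\le Cm .
\]
Inequality \eqref{eq:quasi} follows from (ii) and (iii).
\end{proof}

\subsection{The decoupling estimate}

Let $\cB_u^v:=\cF_u\vee\sigma(W_v)$. Conditioning an $\cF_v$-measurable variable on $\cB_u^v$ averages out the Brownian bridge on $[u,v]$. The following lemma is proved by the rotation argument of Maurey and Pisier \cite{Pi}.

\begin{lemma}\label{lem:poincare}
Let $\eta=\eta_0+A\eta_1$, where $\eta_0,\eta_1\in\mathbb D^{1,2}$ are $\cF_v$-measurable and $A$ is a bounded $\cF_u$-measurable matrix. Put $D_t\eta:=D_t\eta_0+AD_t\eta_1$ for $t>u$. Then, for every random matrix $U$,
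\[
\big\|\eta-\E[\eta|\cB_u^v]\big\|_{p|u}\le\frac\pi2\,\Big\|\Big(\int_u^v|D_t\eta-U|^2dt\Big)^{1/2}\Big\|_{p|u}.
\]
\end{lemma}

\begin{proof}
It suffices to take for $U$ the time average of $D_t\eta$ over $[u,v]$, which minimizes the integral. By density we may then assume that $\eta_0$ and $\eta_1$ are smooth and cylindrical. Let $\beta_t=W_t-W_u-\frac{t-u}{v-u}(W_v-W_u)$ on $[u,v]$ and $\beta_t=0$ elsewhere. Let $\beta'$ be an independent copy of $\beta$, and put
\[
W^\vartheta:=W-\beta+\beta\cos\vartheta+\beta'\sin\vartheta,\qquad \dot\beta^\vartheta:=-\beta\sin\vartheta+\beta'\cos\vartheta .
\]
Then $W^\vartheta$ is a Brownian motion that agrees with $W$ on $[0,u]$, and $\dot\beta^\vartheta$ is a bridge independent of $W^\vartheta$. Given $W^\vartheta$, the variable
\[
\frac{d}{d\vartheta}\,\eta(W^\vartheta)=\int_u^vD_t\eta(W^\vartheta)\,d\dot\beta^\vartheta_t
\]
is therefore centered Gaussian, with second moment $\int_u^v|D_t\eta-U|^2dt$ evaluated at $W^\vartheta$. As $p\le2$, integration over $\vartheta\in[0,\pi/2]$ bounds $\|\eta(W)-\eta(W^{\pi/2})\|_{p|u}$ by the right-hand side of the claim. Averaging $\eta(W^{\pi/2})$ over $\beta'$ gives $\E[\eta|\cB_u^v]$, and Jensen's inequality completes the proof.
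\end{proof}

\begin{proposition}\label{prop:bridge}
For $s\le u<v\le T$, the variable $N^u_v:=\int_u^v\zeta^u_r\,dW_r$ satisfies
\[
\big\|N^u_v-\E[N^u_v|\cB_u^v]\big\|_{p|u}\le C\sqrt{v-u}\;m(u,v).
\]
\end{proposition}

\begin{proof}
Let $\ell=v-u$ and $\eta:=Y_v-P_uX_v$. By \eqref{eq:FBSDE}, the difference $N^u_v-\eta$ equals an $\cF_u$-measurable variable plus
\[
\int_u^v\big(f(\Theta_r)-f(\Theta_u)\big)dr+P_u\int_u^v(b_r-b_u)\,dr .
\]
This expression is bounded by $C\ell\osc_u^v(\Theta)$. By Lemma \ref{lem:local}(i), its norm is at most $C\ell\sqrt{m(u,v)}\le C\sqrt\ell\,m(u,v)$.

To $\eta$ we apply Lemma \ref{lem:poincare} with $U=(P_v-P_u)\sigma_u$. For almost all $t\in(u,v]$, Lemma \ref{lem:adjoint}(ii) gives
\[
|D_t\eta-U|\le|P_v-P_u|\,|D_tX_v-\sigma_u|+C\,\E_v\nu(u,v).
\]
Hence
\[
\Big(\frac1\ell\int_u^v|D_t\eta-U|^2dt\Big)^{1/2}\le|P_v-P_u|^2+\frac1\ell\int_u^v|D_tX_v-\sigma_u|^2dt+C\,\E_v\nu(u,v).
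\]
From $D_tX_v-\sigma_u=(J_{t,v}-I)\sigma_t+(\sigma_t-\sigma_u)$ we get $\|D_tX_v-\sigma_u\|_{4|u}\le C\sqrt\ell\,\Phi_u$. By Lemma \ref{lem:local}(i), each of the three terms has $\|\cdot\|_{p|u}$-norm at most $Cm(u,v)$.
\end{proof}

\subsection{Affine approximation}

For $u<v$ in $\pi_n\cap[s,T]$ and $H=v-u$ we define the $\cF_u$-measurable weight
\[
\varrho(u,v):=\lambda^{3/2}\Big(\sum_{j\ge0,\ 2^jH\le T-u}2^{-j}\,m(u,u+2^jH)+\frac H{T-u}\,\Phi_u^2\Big).
\]
There are at most $2\lambda$ indices $j$, and $\sum_{u\in\pi_n\setminus\{T\}}h/(T-u)\le\lambda$. Thus \eqref{eq:pack2} implies
\begin{equation}\label{eq:pack3}
\Big\|\frac hH\sum_{u\in\pi_n\cap[s,T-H]}\varrho(u,u+H)\Big\|_{2|s}\le C\lambda^{5/2}\Phi_s^2 .
\end{equation}

\begin{proposition}\label{prop:affine}
For $u<v$ in $\pi_n\cap[s,T]$ there is an $\cF_u$-measurable affine map $L_{u,v}$ on $\R^d$, with time component equal to $u$, such that
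\[
\E_u|\Theta_r-L_{u,v}(W_r)|\le C\varrho(u,v)\qquad\text{for all }r\in[u,v].
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:local}(iii) it suffices to approximate $\zeta^u$. If $2H>T-u$, then $\E_u|\zeta^u_r|\le C\Phi_u\le C\varrho(u,v)$ and we approximate by zero. So let $2H\le T-u$. We measure time from $u$ and write
\[
B_t=W_{u+t}-W_u,\qquad \zeta_t=\zeta^u_{u+t},\qquad N_t=N^u_{u+t},\qquad m_t=m(u,u+t).
\]
Since $B$ is independent of $\cF_u$, we can apply Lemma \ref{lem:gauss} with the past up to time $u$ frozen.

\smallskip\noindent
\textbf{Step 1: Decomposition into scales.}
Let $\ell$ run through $2H,4H,\dots,\ell^*$, where $\ell^*$ is the largest such number not exceeding $T-u$. Put $\chi_\ell:=\E[N_\ell|\cB_u^{u+\ell}]$ and $\delta_\ell:=N_\ell-\chi_\ell$, and define
\[
w_\ell:=\chi_\ell-\E_{u+\ell}\,\chi_{2\ell}\quad\text{for }\ell<\ell^*,\qquad w_{\ell^*}:=\chi_{\ell^*}.
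\]
By the Markov property of $B$ we have $w_\ell=\varphi_\ell(B_\ell)$ with an $\cF_u$-measurable random function $\varphi_\ell$. Since $N$ is a martingale, we also have $w_\ell=\E_{u+\ell}\delta_{2\ell}-\delta_\ell$ for $\ell<\ell^*$. Proposition \ref{prop:bridge} and the bound $|\zeta|\le C\Phi_T$ therefore give
\begin{equation}\label{eq:w}
\|w_\ell\|_{p|u}\le C\sqrt\ell\,(m_\ell+m_{2\ell})\quad\text{for }\ell<\ell^*,\qquad
\|w_{\ell^*}\|_{p|u}\le C\sqrt{\ell^*}\,\Phi_u .
\end{equation}
Telescoping yields
\begin{equation}\label{eq:telescope}
N_{2H}=\delta_{2H}+\sum_\ell\E_{u+2H}\,w_\ell .
\end{equation}

\smallskip\noindent
\textbf{Step 2: Recovering the integrand.}
Fix $t\in[0,H]$ and apply the operator
\[
\mathcal K_t\eta:=\frac1{2H-t}\,\E_{u+t}\big[\eta\,(B_{2H}-B_t)^\top\big]
\]
to \eqref{eq:telescope}. By It\^o's isometry, $\mathcal K_tN_{2H}$ is the average of $\E_{u+t}\zeta_r$ over $r\in[t,2H]$. Hence Lemma \ref{lem:local}(ii) gives $\E_u|\mathcal K_tN_{2H}-\zeta_t|\le Cm_{2H}$. The exponent conjugate to $p$ is $\lambda$, and $\|B_1\|_{L_\lambda}\le C\sqrt\lambda$. So H\"older's inequality and Proposition \ref{prop:bridge} give $\E_u|\mathcal K_t\delta_{2H}|\le C\sqrt\lambda\,m_{2H}$. Finally, with the heat semigroup $(S_\tau)$, Gaussian integration by parts shows that $\mathcal K_t\E_{u+2H}w_\ell=\nabla S_{\ell-t}\varphi_\ell(B_t)$. Altogether,
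\[
\E_u\Big|\zeta_t-\sum_\ell\nabla S_{\ell-t}\varphi_\ell(B_t)\Big|\le C\sqrt\lambda\,m_{2H}.
\]

\smallskip\noindent
\textbf{Step 3: Linearization.}
Since $t\le H\le\ell/2$, Lemma \ref{lem:gauss}(i) gives
\[
\E_u\big|\nabla S_{\ell-t}\varphi_\ell(B_t)-\nabla S_\ell\varphi_\ell(0)-\nabla^2S_\ell\varphi_\ell(0)B_t\big|\le C\lambda^{3/2}H\ell^{-3/2}\|w_\ell\|_{p|u}.
\]
By \eqref{eq:w} and $\ell^*>(T-u)/2$, the sum of the right-hand sides over $\ell$ is at most $C\varrho(u,v)$. The affine map $x\mapsto\sum_\ell(\nabla S_\ell\varphi_\ell(0)+\nabla^2S_\ell\varphi_\ell(0)x)$ is $\cF_u$-measurable and does not depend on $t$, which proves the claim.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:reg}}\label{sec:proof}

\subsection{Riemann sums}\label{sec:riemann}

We keep the setting of Section \ref{sec:decoupling}. Let $\phi$ be a $K$-Lipschitz function of $(t,x,y,z)$. For $u\le v$ in $\pi_n$ put
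\[
F_r:=\phi(\Theta_r),\qquad e_i:=\int_{t_i}^{t_{i+1}}(F_r-F_{t_i})\,dr,\qquad A(u,v):=\sum_{u\le t_i<v}e_i .
\]

\begin{proposition}\label{prop:quadrature}
For all $s\in\pi_n$ one has
\[
\|A(s,T)\|_{2|s}+\Big\|\sum_{s\le t_i<T}\E_{t_i}e_i\Big\|_{2|s}\le C\eps_n\Phi_s^2 .
\]
If each component of $\phi$ is a difference of two convex $K$-Lipschitz functions, then $\eps_n$ can be replaced by $1/n$.
\end{proposition}

\begin{proof}
Write $m_i:=m(t_i,t_{i+1})$. By orthogonality, Lemma \ref{lem:local}(i) and \eqref{eq:pack1},
\[
\Big\|\sum_{t_i\ge s}(e_i-\E_{t_i}e_i)\Big\|_{2|s}^2\le Ch^2\,\E_s\sum_{t_i\ge s}m_i\le Ch^2\Phi_s^2 .
\]
It remains to estimate $\mathcal S_0:=\sum_{t_i\ge s}\E_{t_i}e_i$.

\smallskip\noindent
\textbf{Step 1: One increment.}
Let $s\le u\le t_i<v$ be grid points and $r\in[t_i,t_{i+1}]$. We claim that
\begin{equation}\label{eq:increment}
|\E_u[F_r-F_{t_i}]|\le C\,\E_u\alpha_i+\frac{Ch}{t_{i+1}-u}\,\E_u\osc_u^v(\Theta),
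\end{equation}
where
\[
\alpha_i:=\sum_{j\ge1,\ 2^jh\le t_{i+1}-s}2^{-j}\varrho(t_{i+1}-2^jh,\,t_{i+1}).
\]
For $t_i=u$ this follows from the Lipschitz property of $\phi$. Otherwise let $u_j:=t_{i+1}-2^jh$, and let $k\ge1$ be the largest index with $u_k\ge u$. For $1\le j\le k$ put $L_j:=L_{u_j,t_{i+1}}$ and $\varrho_j:=\varrho(u_j,t_{i+1})$. Let $L_{k+1}$ be the constant map with value $\Theta_u$.

By Proposition \ref{prop:affine}, replacing $F_r-F_{t_i}$ by $\phi(L_1(W_r))-\phi(L_1(W_{t_i}))$ changes the left-hand side of \eqref{eq:increment} by at most $C\E_u\varrho_1$. With $\psi_j:=\phi\circ L_j-\phi\circ L_{j+1}$ we have
\[
\phi(L_1(W_r))-\phi(L_1(W_{t_i}))=\sum_{j=1}^k\big(\psi_j(W_r)-\psi_j(W_{t_i})\big).
\]
The function $\psi_j$ is $\cF_{u_j}$-measurable and satisfies $|\psi_j|\le K|L_j-L_{j+1}|$. Moreover, $t_i-u_j\ge2^{j-1}h$ and $r-t_i\le h$. Hence Lemma \ref{lem:gauss}(ii) gives
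\[
\big|\E_{u_j}[\psi_j(W_r)-\psi_j(W_{t_i})]\big|\le C2^{-j}\,\E_{u_j}|(L_j-L_{j+1})(W_{t_i})| .
\]
We compare both $L_j(W_{t_i})$ and $L_{j+1}(W_{t_i})$ with $\Theta_{t_i}$ and obtain
\[
\E_u|(L_j-L_{j+1})(W_{t_i})|\le
\begin{cases}
C\,\E_u[\varrho_j+\varrho_{j+1}],&j<k,\\
C\,\E_u\varrho_k+\E_u\osc_u^v(\Theta),&j=k.
\end{cases}
\]
Since $2^{-k}\le2h/(t_{i+1}-u)$, summation over $j$ proves \eqref{eq:increment}.

\smallskip\noindent
\textbf{Step 2: Conditional means on disjoint intervals.}
We integrate \eqref{eq:increment} in $r$, sum over $i$, and use Lemma \ref{lem:local}(i). This gives
\[
|\E_uA(u,v)|\le Ch\Big(\E_u\sum_{u\le t_i<v}\alpha_i+\lambda\sqrt{m(u,v)}\Big).
\]
The variables $\alpha_i$ do not depend on $(u,v)$. Applying \eqref{eq:pack3} with $H=2^jh$ for each of the at most $2\lambda$ indices $j$, we get $\|\sum_{t_i\ge s}\alpha_i\|_{2|s}\le C\lambda^{7/2}\Phi_s^2$. Now let $(u_l,v_l]$ be disjoint intervals with endpoints in $\pi_n\cap[s,T]$. A sum of squares of non-negative numbers is at most the square of their sum, so Proposition \ref{prop:dual} and \eqref{eq:pack1} yield
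\begin{equation}\label{eq:squares}
\E_s\sum_l|\E_{u_l}A(u_l,v_l)|^2\le Ch^2\lambda^7\Phi_s^4 .
\end{equation}

\smallskip\noindent
\textbf{Step 3: Dyadic summation.}
For $j\ge0$, partition $(s,T]$ from the left into intervals of length $2^jh$, the last one being possibly shorter. Let $\mathcal S_j$ be the sum of $\E_uA(u,v)$ over the intervals $(u,v]$ of this partition. For $j=0$ this agrees with the definition above.

An interval $(u,v]$ of level $j+1$ that splits into $(u,u']$ and $(u',v]$ contributes
\[
\E_{u'}A(u',v)-\E_uA(u',v)
\]
to $\mathcal S_j-\mathcal S_{j+1}$, and an interval that does not split contributes nothing. These contributions are martingale differences. By orthogonality and \eqref{eq:squares},
\[
\|\mathcal S_j-\mathcal S_{j+1}\|_{2|s}\le Ch\lambda^{7/2}\Phi_s^2 .
\]
After at most $2\lambda$ levels we reach $\mathcal S_j=\E_sA(s,T)$, which satisfies the same bound by \eqref{eq:squares}. Hence $\|\mathcal S_0\|_{2|s}\le Ch\lambda^{9/2}\Phi_s^2$.

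\smallskip\noindent
\textbf{Step 4: Differences of convex functions.}
By linearity we may assume that $\phi$ is real and convex. Let $\mathcal M$ be the martingale in \eqref{eq:quasi} for the interval $[t_i,t_{i+1}]$. By Jensen's inequality, $r\mapsto\E_{t_i}\phi(\Theta_{t_i}+\mathcal M_r)$ is non-decreasing. It starts at $F_{t_i}$ and differs from $\E_{t_i}F_r$ by at most $Cm_i$. Therefore
\[
c_i:=|\E_{t_i}e_i|\le h\big(\E_{t_i}[F_{t_{i+1}}-F_{t_i}]+Cm_i\big).
\]
Telescoping gives $\E_s\sum_{t_i\ge s}c_i\le Ch\Phi_s^2$. This holds for every $s\in\pi_n$, so
\[
\Big\|\sum_{t_i\ge s}c_i\Big\|_{2|s}^2\le2\,\E_s\sum_{t_i\ge s}c_i\,\E_{t_i}\sum_{j\ge i}c_j\le Ch\,\|\Phi_T^2\|_{2|s}\Big\|\sum_{t_i\ge s}c_i\Big\|_{2|s}.
\]
Thus $\|\mathcal S_0\|_{2|s}\le Ch\Phi_s^2$.
\end{proof}

\subsection{Completion of the proofs}\label{sec:completion}

\noindent\textbf{Proof of Theorem \ref{thm:main}:}

\smallskip\noindent
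\textbf{Step 1: Smooth data.}
Assume $\theta=1$ and (S), fix $s\in\pi_n$, and use the notation of Section \ref{sec:riemann} with $\phi=f$. For $t_i\ge s$ let
\[
\hat Y_i:=\E_{t_i}Y_{t_{i+1}},\qquad \hat Z_i:=h^{-1}\E_{t_i}[Y_{t_{i+1}}\Delta W_i^\top].
\]
The BSDE gives $|\hat Y_i-Y_{t_i}|\le Ch\Phi_{t_i}$ and $\hat Z_i=\bar Z_i-h^{-1}\E_{t_i}[e_i\Delta W_i^\top]$. By Lemma \ref{lem:local},
\begin{equation}\label{eq:Zhat}
|\hat Z_i-\bar Z_i|\le C\sqrt{h\,m_i}\le Cm_i,\qquad |\bar Z_i-Z_{t_i}|\le Cm_i .
\end{equation}
Consequently the exact solution satisfies the perturbed scheme
\[
Y_{t_i}=\hat Y_i+hf(t_i,X_{t_i},\hat Y_i,\hat Z_i)+R_i,\qquad\text{where}\quad|R_i-\E_{t_i}e_i|\le Chm_i .
\]
Proposition \ref{prop:quadrature} and \eqref{eq:pack1} show that $\|\sum_{t_i\ge s}R_i\|_{2|s}\le C\eps_n\Phi_s^2$. The residuals $R_i$ do not depend on $s$, so this holds for every $s\in\pi_n$. We apply Lemma \ref{lem:stability} to $y_i=Y_{t_i}-Y^n_i$, for which $z_i=\hat Z_i-Z^n_i$, with $y_n=0$ and $\chi_i=0$. Together with \eqref{eq:basic} this gives
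\[
|Y_{t_i}-Y^n_i|^2+\E_{t_i}\sum_{j\ge i}h|\hat Z_j-Z^n_j|^2\le C\eps_n^2\Phi_{t_i}^4 .
\]
By \eqref{eq:Zhat} and \eqref{eq:pack1} we have $\E_s\sum_{t_j\ge s}h|\hat Z_j-\bar Z_j|^2\le Ch^2\Phi_s^2$. This proves $\mathbf{(i)}$. The second part of Proposition \ref{prop:quadrature} gives $\mathbf{(ii)}$ in the same way. Since $\bar Z_j$ is the best $\cF_{t_j}$-measurable approximation of $Z$ on $[t_j,t_{j+1}]$, we also get
\begin{equation}\label{eq:zhang}
\E_s\sum_{t_j\ge s}\int_{t_j}^{t_{j+1}}|Z_r-\bar Z_j|^2dr\le Ch\,\E_s\sum_{t_j\ge s}m_j\le Ch\Phi_s^2 .
\end{equation}

\smallskip\noindent
\textbf{Step 2: Lipschitz data.}
Let $\theta=1$. We mollify $b$, $\sigma$ and $f$ in the space variables at scale $1/N$. We evaluate $g$ on the polygon through the points $(jT/N,x_j)$, $j=0,\dots,N$, and mollify the resulting function at scale $1/N$ to obtain $G$. Each component of $G$ is $K$-Lipschitz for the norm $\max_j|x_j|$, so $\sum_j|\partial_jG|\le d_YK$. The new data satisfy Assumption \ref{ass:main} and (S) with a constant that does not depend on $N$, and the structure in $\mathbf{(ii)}$ is preserved.

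As $N\to\infty$, the forward processes converge in every $L_q(\Omega;C([0,T]))$, and the terminal values converge in $L_2$. For fixed $n$, the solutions and the schemes converge in $L_2$ by Proposition \ref{prop:apriori} and Lemma \ref{lem:stability}. Passing to an almost surely convergent subsequence, we obtain $\mathbf{(i)}$, $\mathbf{(ii)}$ and the outer inequality in \eqref{eq:zhang}. The bound $|Z|\le C\Phi$ also persists almost everywhere.

\smallskip\noindent
\textbf{Step 3: H\"older data.}
For $\delta\in(0,1]$ define, componentwise,
\[
g_\delta(x):=\inf_{x'}\big(g(x')+K\delta^{\theta-1}\|x-x'\|_\infty\big).
\]
Then $|g-g_\delta|\le C\delta^\theta$. By Proposition \ref{prop:apriori} and Lemma \ref{lem:stability}, replacing $g$ by $g_\delta$ changes the quantities to be estimated by at most $C\delta^\theta$. The data
\[
\delta^{1-\theta}g_\delta\qquad\text{and}\qquad\delta^{1-\theta}f(t,x,\delta^{\theta-1}y,\delta^{\theta-1}z)
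\]
satisfy Assumption \ref{ass:main} with exponent one, uniformly in $\delta$. Their solution and their scheme are those of $(g_\delta,f)$ multiplied by $\delta^{1-\theta}$. By Step 2, the left-hand side of $\mathbf{(i)}$ is thus at most $C(\delta^\theta+\delta^{\theta-1}\eps_n)\Phi_{t_i}^2$. We choose $\delta=\min\{1,\eps_n\}$ for $\mathbf{(i)}$, and likewise $\delta=1/n$ for $\mathbf{(ii)}$.

The same argument applied to \eqref{eq:zhang} with $\delta=n^{-1/2}$ gives $\mathbf{(iii)}$ with $\bar Z_j$ in place of $Z^n_j$. Since $\eps_n\le Cn^{-1/2}$, assertion $\mathbf{(iii)}$ now follows from $\mathbf{(i)}$.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{thm:reg}:}
Under (S), we take for $L_i$ the last component of $L_{t_i,t_{i+1}}$ and use \eqref{eq:pack3} with $s=0$ and $H=h$. In general we choose $N$ in Step 2 above so large that the two $Z$-processes differ by at most $1/n$ in $L_1([0,T]\times\Omega)$, and we use the maps $L_i$ of the smooth data.\qed

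\begin{remark}
Theorem \ref{thm:main} also holds for the implicit scheme of \cite{BT}, with $Y^n_i$ in place of $\E_{t_i}Y^n_{i+1}$ inside $f$, provided that $2Kh\le1$. One replaces $\hat Y_i$ by $Y_{t_i}$ inside $f$ in Step 1. The difference $\omega_i$ of the generator values then satisfies $|\omega_i|\le K(|y_i|+|z_i|)$, and therefore $|\omega_i|\le2K(|\E_{t_i}y_{i+1}|+|z_i|+|R_i|)$. So Lemma \ref{lem:stability} applies with $\chi_i=|R_i|$.
\end{remark}

\section{Some applications}\label{sec:appl}

\subsection{Quadratic generators without truncation}

For quadratic generators the scheme is usually modified by truncation \cite{IdR,CR}, and the unmodified random walk scheme can explode for bounded terminal values \cite{CS}. Theorem \ref{thm:main} controls the error uniformly in $\omega$ and with an order above $1/2$. This keeps the scheme inside the region where the generator is Lipschitz.

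\begin{cor}\label{cor:quadratic}
Assume {\rm(A1)}, {\rm(A3)} and {\rm(A4)} with $\theta=1$ and $\kappa=0$. Let $f$ be Lipschitz on each set $\{(t,x,y,z):|y|+|z|\le R\}$.
\begin{enumerate}
\item[$\mathbf{(i)}$] If \eqref{eq:FBSDE} has a solution with bounded $Y$ and $Z$, then there are $C$ and $n_0$ such that the scheme \eqref{eq:scheme} satisfies, for $n\ge n_0$ and $0\le i\le n$,
\[
|Y_{t_i}-Y^n_i|+\Big(\E_{t_i}\sum_{j=i}^{n-1}h|\bar Z_j-Z^n_j|^2\Big)^{1/2}\le C\eps_n .
\]
Here $C$ and $n_0$ also depend on the bounds for $(Y,Z)$ and on the local Lipschitz constants of $f$.
\item[$\mathbf{(ii)}$] Such a solution exists if $d_Y=1$ and
\[
|f(t,x,y,z)-f(t',x',y',z')|\le K\big(|t-t'|+|x-x'|+|y-y'|+(1+|z|+|z'|)|z-z'|\big).
\]
\end{enumerate}
\end{cor}

\begin{proof}
$\mathbf{(i)}$ Let $|Y|\le R$ and $|Z|\le R$. Define $\tilde f$ by projecting $y$ and $z$ onto the balls of radius $R+1$ before applying $f$. Then $(Y,Z)$ also solves the BSDE with the Lipschitz generator $\tilde f$. By Theorem \ref{thm:main}$\mathbf{(i)}$ with $\Phi\equiv1$, the corresponding scheme $(\tilde Y^n,\tilde Z^n)$ satisfies the asserted estimate. In particular,
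\[
|\E_{t_i}\tilde Y^n_{i+1}|\le R+C\eps_n,\qquad|\tilde Z^n_i|\le R+C\eps_nh^{-1/2}.
\]
Since $\eps_nh^{-1/2}\to0$, the projections are inactive for large $n$. By backward induction the two schemes coincide.

$\mathbf{(ii)}$ There is a solution with bounded $Y$ such that $\int Z\,dW$ is a BMO martingale \cite{Ko,Mo}. By adding idle coordinates we may assume $d=d_X$. As $\sigma$ is bounded, \cite[Lemma 5.6]{GY} states the following. If $X'$ is obtained from $X$ by replacing the increments of $W$ on $(u,v]$ by independent ones, then $\|\sup_r|X_r-X'_r|\|_{q|u}\le C_q\sqrt{v-u}$ for all $q\ge2$. Since $g$ and $f$ are Lipschitz in $x$, the data satisfy \cite[Assumption 5.1]{GY} for every exponent $q\ge2$, with weights $C_q\sqrt{v-u}$. For large $q$, \cite[Remark 5.2 and Theorem 3.7(ii)]{GY} then give
\[
\E_u\int_u^v|Z_r|^2dr\le C(v-u)\qquad\text{for all }u<v .
\]
The sets $(u,v]\times B$ with $B\in\cF_u$ form a semiring that generates the predictable $\sigma$-algebra. Hence $|Z|^2\le C$ almost everywhere.
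\end{proof}

\subsection{Discretization of the forward equation}

Suppose that $g(X)$ and $X_{t_i}$ in \eqref{eq:scheme} are replaced by approximations $\xi^n$ and $X^n_i$, where $X^n_i$ is $\cF_{t_i}$-measurable. By Lemma \ref{lem:stability}, the $L_2$-error grows by at most
\begin{equation}\label{eq:forward}
C\big(\|g(X)-\xi^n\|_{L_2}+\max_i\|X_{t_i}-X^n_i\|_{L_2}\big).
\end{equation}
One can therefore simulate $X$ on a finer grid without increasing the number of conditional expectations. For discretely monitored $g$ the same grid suffices. We use the Milstein scheme, given by $X^n_0=x_0$ and
\[
X^n_{i+1}=X^n_i+hb(t_i,X^n_i)+\int_{t_i}^{t_{i+1}}\big(\sigma(t_i,X^n_i)+\Sigma(t_i,X^n_i)[W_r-W_{t_i}]\big)dW_r .
\]
It reduces to the Euler scheme if $\sigma$ does not depend on $x$. Its usual first order analysis needs a smooth drift, and Proposition \ref{prop:quadrature} removes this requirement.

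\begin{cor}\label{cor:forward}
Let Assumption \ref{ass:main} hold with $\theta=1$, and let $g(x)$ depend only on $(x_{t_0},\dots,x_{t_n})$. Then the scheme \eqref{eq:scheme} with $X$ replaced by $X^n$ satisfies
\[
\max_i\|Y_{t_i}-Y^n_i\|_{L_2}+\Big(\E\sum_{j=0}^{n-1}h|\bar Z_j-Z^n_j|^2\Big)^{1/2}\le C\eps_n(1+|x_0|)^2 .
\]
\end{cor}

\begin{proof}
Put $\Delta_i:=X_{t_i}-X^n_i$ and $\bar\eps:=\eps_n(1+|x_0|)^2$. By Theorem \ref{thm:main} and \eqref{eq:forward}, it suffices to show that $\|\max_i|\Delta_i|\|_{L_2}\le C\bar\eps$.

Let $A$ be defined as in Section \ref{sec:riemann} with $\phi=b$. As $A$ depends only on $X$, its estimate in Proposition \ref{prop:quadrature} extends to our data by the approximation in Section \ref{sec:completion}. From
\[
A(0,t_i)=\E_{t_i}A(0,T)-\E_{t_i}A(t_i,T)
\]
and Doob's inequality we get $\|\max_i|A(0,t_i)|\|_{L_2}\le C\bar\eps$.

The exact values $X_{t_i}$ satisfy the Milstein recursion up to two residuals: the increments of $A(0,\cdot)$, and martingale differences whose second moments are at most $Ch^3(1+|x_0|)^4$ by \eqref{eq:taylor}. Furthermore, (A1) gives
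\[
|\Sigma(t,x)-\Sigma(t,x')|\le C|x-x'|+C(1+|x|)\min\{1,|x-x'|\},
\]
and hence $h|\Sigma(t,x)-\Sigma(t,x')|^2\le C|x-x'|^2+Ch^2(1+|x|)^4$. We subtract the two recursions and apply Doob's inequality to obtain
\[
\E\max_{j\le i}|\Delta_j|^2\le C\bar\eps^2+C\sum_{j<i}h\,\E|\Delta_j|^2 .
\]
Gronwall's lemma finishes the proof.
\end{proof}

\begin{remark}
For multiplicative noise, the forward Euler scheme on the same grid is not sufficient, even if $f=0$. Take $X=(W,\sin W)$ and $g(X)=|X^2_T-\sin X^1_T|=0$. By Taylor's formula, the Euler approximation of $X^2_T$ has the error
\[
\frac12\sum_i\big((\Delta W_i)^2-h\big)\sin W_{t_i}+O(h)\qquad\text{in }L_2 .
\]
The $L_2$- and $L_4$-norms of this sum are of order $\sqrt h$, and hence so is its $L_1$-norm. Thus $Y^n_0-Y_0$ is of order $\sqrt h$.
\end{remark}

\subsection{Tail estimates}

Put $Z^n_r:=Z^n_i$ for $r\in(t_i,t_{i+1}]$, and let $\mathcal E^n_t:=\sqrt n\int_0^t(Z_r-Z^n_r)\,dW_r$. In financial terms this is the normalized error of the computed hedge.

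\begin{cor}\label{cor:tail}
Under Assumption \ref{ass:main} with $\theta=1$ one has $\|\mathcal E^n_T-\mathcal E^n_\tau\|_{2|\tau}\le C\Phi_\tau^2$ for all $n$ and all stopping times $\tau$. Moreover,
\[
\P_B\Big(\sup_{t\ge\tau}|\mathcal E^n_t-\mathcal E^n_\tau|>C\alpha\beta\Big)\le Ce^{-\alpha}+C\,\P_B\big(\Phi_T^2>\beta\big)
\]
for all $\alpha,\beta>0$ and all $B\in\cF_\tau$ of positive measure.
\end{cor}

\begin{proof}
Let $\tau^+$ be the first grid point in $[\tau,T]$. Theorem \ref{thm:main}$\mathbf{(iii)}$, applied on each set $\{\tau^+=t_i\}$, controls the integral over $[\tau^+,T]$. On $[\tau,\tau^+]$ we use $|Z_r|\le C\Phi_r$ and
\[
|Z^n_i|\le|\bar Z_i|+C\eps_nh^{-1/2}\Phi_{t_i}^2\le C\Phi_{t_i}^2 .
\]
Since $\E_\tau\Phi_T^4\le C\Phi_\tau^4$, the first claim follows. The second one follows by applying Proposition \ref{prop:JN} to each component.
\end{proof}

\subsection{Outlook}

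We do not know whether a logarithmic factor is needed in Theorem \ref{thm:main}$\mathbf{(i)}$ for general Lipschitz generators. Corollary \ref{cor:quadratic} does not cover quadratic generators combined with an unbounded $\sigma$, which are allowed in \cite{CR}. Reflected equations are not covered either. There the quadratic case with state dependent $\sigma$ is recorded as open in \cite{ARR}. Finally, as in \cite{Zh}, we have taken the conditional expectations to be exact. Monte Carlo methods for Markovian equations in high dimension are analyzed in \cite{HJKN,NW}.

\appendix
\section{General tools}

In the first lemma $B$ is a $d$-dimensional Brownian motion and $S_\tau\varphi(x):=\E\varphi(x+B_\tau)$.

\begin{lemma}\label{lem:gauss}\hfill
\begin{enumerate}[{\rm(i)}]
\item If $\varphi(B_\ell)\in L_2$ and $0\le t\le\ell/2$, then
\[
\E\big|\nabla S_{\ell-t}\varphi(B_t)-\nabla S_\ell\varphi(0)-\nabla^2S_\ell\varphi(0)B_t\big|\le C\lambda^{3/2}\,t\,\ell^{-3/2}\|\varphi(B_\ell)\|_{L_p}.
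\]
\item If $L$ is affine, $\psi$ is a Borel function with $|\psi|\le|L|$, and $0\le\delta\le\tau$ with $\tau>0$, then
\[
|\E\psi(B_{\tau+\delta})-\E\psi(B_\tau)|\le C\,\frac\delta\tau\,\E|L(B_\tau)| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\psi:=\nabla S_{\ell-t}\varphi$ is smooth. By the semigroup property, $\E\psi(B_t)=\nabla S_\ell\varphi(0)$ and $\E\nabla\psi(B_t)=\nabla^2S_\ell\varphi(0)$. We apply the Gaussian Poincar\'e inequality
\[
\E|u(B_t)-\E u(B_t)|\le C\sqrt t\,\E|\nabla u(B_t)|
\]
from \cite{Pi}, first to $u(x)=\psi(x)-\nabla^2S_\ell\varphi(0)x$ and then to $u=\nabla\psi$. This bounds the left-hand side by $Ct\,\E|\nabla^3S_{\ell-t}\varphi(B_t)|$. With the tensor $\mathsf H_3$ of Hermite polynomials of degree three,
\[
\nabla^3S_{\ell-t}\varphi(B_t)=(\ell-t)^{-3/2}\,\E\Big[\varphi(B_\ell)\otimes\mathsf H_3\Big(\frac{B_\ell-B_t}{\sqrt{\ell-t}}\Big)\,\Big|\,B_t\Big].
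\]
H\"older's inequality and $\|\mathsf H_3(B_1)\|_{L_\lambda}\le C\lambda^{3/2}$ give the claim.

(ii) The heat kernel satisfies $|\partial_tk_t(x)|\le Ct^{-1}(1+|x|^2/t)k_t(x)$. Integrating over $t\in[\tau,\tau+\delta]$ bounds the left-hand side by $C\frac\delta\tau(|L(0)|+\sqrt\tau|\nabla L|)$. After scaling to $\tau=1$, both $|L(0)|+|\nabla L|$ and $\E|L(B_1)|$ are norms on the finite-dimensional space of affine maps, so they are equivalent.
\end{proof}

The second lemma is the usual stability estimate for the scheme. The residuals enter only through their partial sums, which preserves their cancellations.

\begin{lemma}\label{lem:stability}
Let $y_i,\omega_i,R_i,\chi_i$ be square integrable and $\cF_{t_i}$-measurable, and put $z_i:=h^{-1}\E_{t_i}[y_{i+1}\Delta W_i^\top]$. Assume that, for $0\le i<n$,
\[
y_i=\E_{t_i}y_{i+1}+h\omega_i+R_i,\qquad|\omega_i|\le K\big(|\E_{t_i}y_{i+1}|+|z_i|+\chi_i\big).
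\]
Then, with $\mathcal R_j:=\sum_{l=j}^{n-1}R_l$,
\[
|y_i|^2+\E_{t_i}\sum_{j=i}^{n-1}h|z_j|^2\le C\,\E_{t_i}\Big[|y_n|^2+\sum_{j=i}^{n-1}h\chi_j^2\Big]+C\max_{j\ge i}\E_{t_i}|\mathcal R_j|^2 .
\]
\end{lemma}

\begin{proof}
First let all $R_i$ vanish. Bessel's inequality gives $|\E_{t_i}y_{i+1}|^2+h|z_i|^2\le\E_{t_i}|y_{i+1}|^2$. For $c=12K^2$, Young's inequality gives
\[
|y_i|^2\le(1+ch)|\E_{t_i}y_{i+1}|^2+(h^2+h/c)|\omega_i|^2 .
\]
If $ch\le1$, the last term is at most $\frac h2(|\E_{t_i}y_{i+1}|^2+|z_i|^2+\chi_i^2)$, and hence
\[
|y_i|^2+\frac h2|z_i|^2\le(1+Ch)\,\E_{t_i}|y_{i+1}|^2+Ch\chi_i^2 .
\]
If $ch>1$, this inequality holds trivially with a larger $C$. Iteration proves the claim.

In general put $U_j:=\E_{t_j}\mathcal R_j$ and $U'_j:=h^{-1}\E_{t_j}[U_{j+1}\Delta W_j^\top]$. Then $y_j-U_j$ satisfies the assumptions without residuals, with $z_j-U'_j$ in place of $z_j$ and $\chi_j+|\E_{t_j}U_{j+1}|+|U'_j|$ in place of $\chi_j$. For $j\ge i$, the variables $U_{j+1}-\E_{t_j}U_{j+1}$ are the increments of the martingale $(\E_{t_j}\mathcal R_i)_{j\ge i}$. Bessel's inequality therefore gives $\E_{t_i}\sum_{j\ge i}h|U'_j|^2\le\E_{t_i}|\mathcal R_i|^2$. Together with $\E_{t_i}|U_j|^2\le\E_{t_i}|\mathcal R_j|^2$, this reduces the claim to the first case.
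\end{proof}

\end{document}
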